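\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem*{defn*}{Definition}

\newcommand{\Clopen}{\operatorname{Clopen}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mcA}{\mathcal A}
\newcommand{\mcB}{\mathcal B}
\newcommand{\mcH}{\mathcal H}
\newcommand{\mcP}{\mathcal P}

\title{Euler circuits and generic homeomorphisms preserving a dynamical simplex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a dynamical simplex on a Cantor space. Melleray proved that a generic chain-transitive homeomorphism preserving every measure in $K$ is saturated, and so has no other invariant probability measure. We give a short proof, starting from the definition of a dynamical simplex, in which the columns of a partition are ordered along Euler circuits. The existence of a minimal homeomorphism whose set of invariant measures is $K$, an input of the original proof, becomes a by-product. We also recover Melleray's criterion for the existence of a comeager conjugacy class.
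\end{abstract}
\maketitle

\section{Introduction}

This note concerns a theorem of Melleray \cite{M21} on the Baire-generic behavior of measure-preserving homeomorphisms of a Cantor space $X$. Our purpose is to simplify its proof. We begin with the setting and the earlier results.

\begin{defn*}
A \emph{dynamical simplex} is a nonempty compact convex set $K$ of atomless, fully supported Borel probability measures on $X$ with the following property: if $A,B$ are clopen and $\mu(A)<\mu(B)$ for all $\mu\in K$, then some clopen $A'\subseteq B$ satisfies $\mu(A')=\mu(A)$ for all $\mu\in K$.
\end{defn*}

By work of Glasner and Weiss \cite{GW}, the invariant measures of a minimal homeomorphism of $X$ form a dynamical simplex. Akin \cite{A} proved the converse for singletons. After further work of Dahl, Ibarluc\'ia and Melleray \cite{IM} proved it for every $K$ satisfying an extra hypothesis, approximate divisibility, which Melleray \cite{M19} then showed to hold automatically. Glasner \cite{G} has recently given another proof of this realization theorem, through dimension groups. The homeomorphisms built in \cite{IM} are \emph{$K$-saturated}: roughly, their Kakutani--Rokhlin partitions account for all equalities of measure between clopen sets (see Definition~\ref{d:saturated}).

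Let $G_K$ be the group of homeomorphisms of $X$ which preserve each $\mu\in K$. Let $G_K^*$ be the set of its chain-transitive elements, that is, those which fix no clopen set other than $\emptyset$ and $X$. Ibarluc\'ia and Melleray suggested that saturated elements might be dense in $G_K^*$, in analogy with a measure-free result of Bezuglyi, Dooley and Kwiatkowski \cite[Theorem~5.9]{BDK}. Yingst determined the invariant measures of a generic element for good measures and for refinable Bernoulli measures (see the account in \cite{M21}). The general statement is the main result of \cite{M21}.

\begin{theorem*}[Melleray; Theorem~\ref{t:main} below]
For every dynamical simplex $K$, the $K$-saturated homeomorphisms form a dense $G_\delta$ subset of $G_K^*$. In particular, the set of invariant Borel probability measures of a generic element of $G_K^*$ is exactly $K$.
\end{theorem*}

The proof in \cite{M21} removes the atoms of a given partition one at a time from the top of a system of towers. Each removal takes several rounds of cutting and stacking, uses approximate divisibility, and must keep an auxiliary graph strongly connected. The outcome is then fed into the construction of \cite{IM}, which needs a further argument to shrink tops and bases.

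Here all of this is replaced by one observation. Suppose that we want to imitate a map $p$ on a partition $\mcA$, and that a column has as many levels in $\alpha$ as in $p(\alpha)$ for each $\alpha\in\mcA$. Then its levels are the edges of a directed graph on $\mcA$ with equal in- and out-degrees. An Euler circuit orders them in accordance with $p$, and we may end the circuit at any edge we like. Iterating this single step produces the saturated homeomorphism. We use neither approximate divisibility nor the realization theorem. Apart from elementary topology and measure theory, we rely only on Euler's theorem, Stone duality and the Hahn--Banach theorem.

Several ingredients are borrowed. The $K$-partitions and their partial automorphisms come from \cite{IM}. The stacking argument in Lemma~\ref{l:balance} is that of \cite[Proposition~3.5]{IM}, and Proposition~\ref{p:measures} is \cite[Corollary~4.3]{IM}; both are proved in full here. Euler circuits are a familiar tool for approximating by cycles, and I recall them from the treatment of the measure-free problem in \cite{BDK}. The new point is to run them inside the columns of a balanced $K$-partition.

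The main theorem is proved in Sections~\ref{s:background} and~\ref{s:main}. Section~\ref{s:odometers}, which is not needed for it, uses the same tools to reprove the other theorem of \cite{M21}.

\begin{theorem*}[Melleray; Theorem~\ref{t:odometers} below]
If $K$ consists of the invariant measure of an odometer, then the conjugacy class of this odometer is comeager in $G_K^*$. Otherwise all conjugacy classes are meager in $G_K^*$.
\end{theorem*}

\section{Some preliminaries on $K$-partitions}\label{s:background}

Fix a dynamical simplex $K$. The group $G_K$ carries its usual Polish topology, in which a basic neighborhood of $g$ consists of the elements that agree with $g$ on a given finite subalgebra of $\Clopen(X)$. The subset $G_K^*$ is closed, hence Polish.

For clopen sets $A,B$, we write $A\sim B$, and call them \emph{equivalent}, if $\mu(A)=\mu(B)$ for all $\mu\in K$. We write $A\preceq B$ if $A$ is equivalent to a clopen subset of $B$.

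\begin{lemma}\label{l:basic}\
\begin{enumerate}
\item If $A_1\sqcup\dots\sqcup A_n\sim B$, with all sets clopen, then $B=B_1\sqcup\dots\sqcup B_n$ for some clopen sets $B_i\sim A_i$.
\item If $W$ is clopen and nonempty, then $X$ is covered by finitely many clopen sets $V\preceq W$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume that the $A_i$ are nonempty and that $n\ge2$. By full support, $\mu(A_1)<\mu(B)$ for all $\mu\in K$. Choose $B_1\subseteq B$ equivalent to $A_1$, and apply induction to $B\setminus B_1$.

(2) Given $x\in X$, take clopen sets $V_n$ decreasing to $\{x\}$. The open sets $\{\mu\in K:\mu(V_n)<\mu(W)\}$ increase and cover the compact set $K$, so $V_n\preceq W$ for large $n$. Now use the compactness of $X$.
\end{proof}

\begin{defn}\label{d:saturated}
A \emph{$K$-partition} is a partition of $X$ into nonempty clopen sets, its \emph{levels}, arranged in \emph{columns} $C=(L_0,\dots,L_{h-1})$ of pairwise equivalent sets. We call $b(C)=L_0$ the base of $C$ and $L_{h-1}$ its top. The \emph{base} and \emph{top} of the partition are the unions of those of its columns.

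A $K$-partition is a \emph{Kakutani--Rokhlin partition} for $g\in G_K$ if $g(L_j)=L_{j+1}$ for $j<h-1$ in every column. It \emph{balances} a pair $(A,B)$ if $A$ and $B$ are unions of levels and each column has as many levels in $A$ as in $B$.

Finally, $g\in G_K$ is \emph{$K$-saturated} if every pair of equivalent clopen sets is balanced by some Kakutani--Rokhlin partition for $g$.
\end{defn}

Given a clopen partition of $b(C)$, Lemma~\ref{l:basic}(1) lets us split the other levels of $C$ to match, and so \emph{cut} $C$ into thinner columns. We can also \emph{stack} two columns with equivalent bases into one. A balanced pair stays balanced under both operations.

\begin{lemma}\label{l:balance}
Let $\mcP$ be a clopen partition of $X$, and let finitely many pairs of equivalent clopen sets be given. There is a $K$-partition which refines $\mcP$, balances all these pairs, and in which every column has a level in every piece of $\mcP$.
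\end{lemma}

\begin{proof}
The last requirement can be met by adding pairs to the list. For each $W\in\mcP$, cover $X$ by finitely many $V\preceq W$, and add for each of them a pair $(V,V')$ with $V\sim V'\subseteq W$. Once these pairs are balanced, every column has a level in some $V$, hence one in $V'\subseteq W$.

Start from the partition generated by $\mcP$ and all the sets in the list, with columns of height one. It is enough to show that any one pair $(A,B)$ of the list can be balanced by cutting and stacking. For a column $D$, let $e(D)$ be its number of levels in $A$ minus its number of levels in $B$. Let $M=\max_D|e(D)|$ and suppose that $M>0$. Exchanging $A$ and $B$ if necessary, pick a column $C$ with $e(C)=M$. Let $N$ be the union of the bases of the columns with $e<0$. For $\mu\in K$ we have $\sum_De(D)\mu(b(D))=\mu(A)-\mu(B)=0$, which can be rewritten as
\[
M\bigl(\mu(N)-\mu(b(C))\bigr)=\sum_{\substack{D\ne C\\ e(D)\ge0}}e(D)\,\mu(b(D))+\sum_{e(D)<0}\bigl(M+e(D)\bigr)\,\mu(b(D)).
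\]
The coefficients on the right are nonnegative and independent of $\mu$. By full support, the right-hand side is either zero for all $\mu\in K$ or positive for all $\mu\in K$. In both cases $b(C)\sim P$ for some clopen $P\subseteq N$.

Cut each column $D$ with $e(D)<0$ along $b(D)\cap P$ and $b(D)\setminus P$, ignoring empty pieces. Cut $C$ into columns whose bases are equivalent to the sets $b(D)\cap P$, and stack each of these on the matching piece of $D$. On the stacked columns, $e$ takes the values $M+e(D)\in[0,M)$. The column $C$ has disappeared, and each $D$ leaves at most one unstacked piece. So there are fewer columns with $|e|=M$, and none with $|e|>M$. Repeating this step lowers $M$, and eventually brings it to $0$.
\end{proof}

The next proposition reduces the second assertion of the main theorem to the first.

\begin{prop}\label{p:measures}
If $g\in G_K$ is $K$-saturated, then every $g$-invariant Borel probability measure belongs to $K$, and $g$ is minimal.
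\end{prop}

\begin{proof}
Let $\nu$ be $g$-invariant. By saturation, equivalent clopen sets have the same $\nu$-measure. Suppose that $\nu\notin K$. The Hahn--Banach theorem separates $\nu$ from $K$ by a continuous function. Perturbing and normalizing it, we get a locally constant $f\colon X\to[-1,1]$ and an integer $n\ge1$ such that
\[
\int f\,d\nu<-\frac1n\qquad\text{and}\qquad\int f\,d\mu>\frac1n\quad\text{for all }\mu\in K.
\]
Apply Lemma~\ref{l:balance} to a partition with at least $n$ pieces, on each of which $f$ is constant. All the resulting columns have height at least $n$, so every $\lambda\in K\cup\{\nu\}$ gives mass at most $1/n$ to the base.

In each column, add up the values of $f$ on the levels and round down to an integer $k$; note that $|k|$ is at most the height. Put $k$ of the levels in a set $A$ if $k\ge0$, and put $-k$ of them in a set $B$ otherwise. Then
\[
\Bigl|\lambda(A)-\lambda(B)-\int f\,d\lambda\Bigr|\le\frac1n\qquad\text{for all }\lambda\in K\cup\{\nu\}.
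\]
Thus $\mu(B)<\mu(A)$ for all $\mu\in K$, so $B\preceq A$ and $\nu(B)\le\nu(A)$. But the same estimate gives $\nu(A)<\nu(B)$, a contradiction.

Every nonempty closed invariant set carries an invariant measure. That measure has full support, so $g$ is minimal.
\end{proof}

\section{Proof that saturated elements are generic in $G_K^*$}\label{s:main}

\begin{theorem}\label{t:main}
The set $G_K^*$ is nonempty, and the $K$-saturated homeomorphisms form a dense $G_\delta$ subset of it. The set of invariant Borel probability measures of each of them is $K$.
\end{theorem}

The last assertion follows from Proposition~\ref{p:measures}, which also shows that saturated elements lie in $G_K^*$. Having a given $K$-partition as a Kakutani--Rokhlin partition is an open condition on $g$, and there are only countably many pairs to balance. So saturated elements form a $G_\delta$ set. It remains to prove existence and density.

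\begin{defn}
A \emph{partial automorphism} is an isomorphism $p$ between two finite subalgebras of $\Clopen(X)$ such that $p(U)\sim U$ for all $U$ in its domain. It is \emph{irreducible} if it fixes no set other than $\emptyset$ and $X$.
\end{defn}

If $p$ is irreducible then so is $p^{-1}$. The restriction of an element of $G_K^*$ to a finite subalgebra is irreducible.

A $K$-partition $\mcB$ defines a partial automorphism $p_\mcB$. The atoms of its domain are the top of $\mcB$, taken as a single set, and the levels outside the top. It sends each of these levels to the next one in its column, and sends the top to the base. If $g\in G_K$ extends $p_\mcB$, then $\mcB$ is a Kakutani--Rokhlin partition for $g$.

Moreover, \emph{$p_\mcB$ is always irreducible}. Indeed, if $U$ is fixed then so is $X\setminus U$. One of these two sets contains the top, hence the base, hence every level.

We use Euler's theorem in the following form. Suppose that a finite directed multigraph, possibly with loops, is connected as an undirected graph and has equal in-degree and out-degree at each vertex. Then it has a closed directed walk which uses every edge exactly once.

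\begin{lemma}\label{l:euler}
Let $p$ be an irreducible partial automorphism and let $A\sim B$. There is a $K$-partition $\mcB$ balancing $(A,B)$ such that $p_\mcB$ extends $p$ and has $A$ in its domain.
\end{lemma}

\begin{proof}
Let $\mcA$ be the set of atoms of the domain of $p$. Let $\mcP$ be the partition generated by $A$ and the sets $\alpha,p(\alpha)$ for $\alpha\in\mcA$, and fix a piece $W$ of $\mcP$. Apply Lemma~\ref{l:balance} to $\mcP$, the pair $(A,B)$ and all the pairs $(\alpha,p(\alpha))$. We will only reorder the columns of the resulting $K$-partition $\mcB$, which does not affect balancing.

Given a column, form the multigraph whose vertex set is $\mcA$ and whose edges are the levels of the column: a level contained in $p(\alpha)\cap\beta$ is an edge from $\alpha$ to $\beta$. The edges entering $\alpha$ are the levels in $\alpha$, and the edges leaving $\alpha$ are the levels in $p(\alpha)$. So the two degrees agree.

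This graph is connected. To see it, let $U$ be the union of the vertices of a component. Every nonempty set $p(\alpha)\cap\beta$ contains a level of the column, so $p(U)\subseteq U$ and $p(X\setminus U)\subseteq X\setminus U$. Hence $p(U)=U$, and $U=X$ by irreducibility.

List the levels as $L_0,\dots,L_{h-1}$ along an Euler circuit. Each edge ends where the next one starts, that is,
\begin{equation}\label{e:circuit}
L_j\subseteq\alpha\iff L_{j+1}\subseteq p(\alpha)\qquad(\alpha\in\mcA,\ j\in\Z/h\Z).
\end{equation}
The column has a level in $W$, so after a cyclic shift we may assume that $L_{h-1}\subseteq W$.

Reorder every column in this way, and let $\sigma$ be the permutation of the levels which shifts each column cyclically upwards. By \eqref{e:circuit}, $\sigma(\alpha)=p(\alpha)$ for all $\alpha\in\mcA$. Now $p_\mcB$ is the restriction of $\sigma$ to the unions of levels which either contain the top or are disjoint from it. Since the top lies in $W$, the set $A$ and all $\alpha\in\mcA$ are of this kind.
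\end{proof}

\begin{prop}\label{p:extension}
Every irreducible partial automorphism $p$ extends to a $K$-saturated element of $G_K^*$.
\end{prop}

\begin{proof}
Enumerate the pairs of equivalent clopen sets as $(A_n,B_n)_{n\ge0}$; every clopen set occurs as some $A_n$. Put $p_0=p$. Given an irreducible $p_n$, Lemma~\ref{l:euler} provides $\mcB_n$ balancing $(A_n,B_n)$ such that $p_{\mcB_n}$ extends $p_n$ and has $A_n$ in its domain. Apply the lemma again, to $p_{\mcB_n}^{-1}$, and invert the result. This gives an irreducible extension $p_{n+1}$ of $p_{\mcB_n}$ which also has $A_n$ in its range.

The union of the $p_n$ is an automorphism of $\Clopen(X)$ which sends each set to an equivalent one and fixes only $\emptyset$ and $X$. By Stone duality it is induced by some $g\in G_K^*$. Each $\mcB_n$ is a Kakutani--Rokhlin partition for $g$, so $g$ is $K$-saturated.
\end{proof}

Applying Proposition~\ref{p:extension} to the restrictions of elements of $G_K^*$ to finite subalgebras gives density. Applying it to the identity of $\{\emptyset,X\}$ gives existence, and with it the realization theorem of \cite{IM,M19}. This completes the proof of Theorem~\ref{t:main}.

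\section{Odometers and generic conjugacy classes}\label{s:odometers}

We use a standard description of odometers. A homeomorphism $h$ of $X$ is an \emph{odometer} if there is a refining sequence of clopen partitions $\mcH_n$, generating $\Clopen(X)$, such that $h$ permutes the pieces of each $\mcH_n$ in a single cycle. Its unique invariant probability measure gives equal mass to the pieces of $\mcH_n$. Conjugacy classes are taken under $G_K$.

For $g\in G_K$ and a clopen set $A$, let $\Sigma(g,A)\subseteq\{0,1\}^\Z$ be the subshift formed by the sequences $(\mathbf 1_A(g^ix))_{i\in\Z}$, $x\in X$. We will exploit the fact that a Cantor system has only countably many such factors, an idea taken from Hochman \cite{H}.

\begin{lemma}\label{l:subshift}
Let $A$ be clopen and let $\Sigma\subseteq\{0,1\}^\Z$ be a subshift without periodic points. Then $F(A,\Sigma)=\{g\in G_K^*:\Sigma(g,A)\subseteq\Sigma\}$ is nowhere dense in $G_K^*$.
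\end{lemma}

\begin{proof}
Given an irreducible $p$, let $\mcB$ be provided by Lemma~\ref{l:euler} with $B=A$. Pick a column $C$, and let $w$ be the binary word recording which of its levels lie in $A$. Some power $w^n$ does not occur in $\Sigma$.

Lemma~\ref{l:balance}, applied to a partition with $n$ pieces inside $b(C)$, gives $n$ disjoint, equivalent, nonempty clopen subsets of $b(C)$. Cut the corresponding $n$ columns off $C$ and stack them, obtaining a $K$-partition $\mcB'$. Then $p_{\mcB'}$ extends $p_\mcB$, and hence $p$. The elements $g\in G_K^*$ extending $p_{\mcB'}$ form an open set, which is nonempty by Proposition~\ref{p:extension}. It misses $F(A,\Sigma)$, because $w^n$ occurs in $\Sigma(g,A)$ for each such $g$.
\end{proof}

\begin{theorem}\label{t:odometers}
If $K=\{\mu\}$, where $\mu$ is the invariant measure of an odometer $h$, then the conjugacy class of $h$ is comeager in $G_K^*$. If $K$ is not of this form, then every conjugacy class is meager in $G_K^*$.
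\end{theorem}

\begin{proof}
Let $h$, $\mu$ and $(\mcH_n)$ be as above, with $K=\{\mu\}$. Let $O_m$ be the open set of all $g\in G_K^*$ which permute the pieces of $\mcH_n$ in a single cycle for some $n\ge m$. Given an irreducible $p$, view $\mcH_n$ as a $K$-partition with one column. For large $n$ it has all the properties obtained from Lemma~\ref{l:balance} in the proof of Lemma~\ref{l:euler} (take $A=B=X$). So it can be reordered to make $p_{\mcH_n}$ extend $p$, and Proposition~\ref{p:extension} shows that $O_m$ is dense.

Let $g\in\bigcap_mO_m$. Fix $x\in X$, and let $H_n\in\mcH_n$ contain $x$. For infinitely many $n$, the rule $h^i(H_n)\mapsto g^i(H_n)$ defines a permutation of $\mcH_n$. These permutations are compatible and preserve $\mu$, so they define $k\in G_K$ with $g=khk^{-1}$. This proves the first assertion.

Now let $K$ be arbitrary, and suppose that some conjugacy class is nonmeager. By Theorem~\ref{t:main} and Proposition~\ref{p:measures} it contains a minimal element $h$. By Lemma~\ref{l:subshift}, some conjugate $g=khk^{-1}$ avoids all the countably many sets $F(A,\Sigma(h,B))$, where $A,B$ are clopen and $\Sigma(h,B)$ has no periodic point. Since $\Sigma(g,A)=\Sigma(h,k^{-1}A)$, every $\Sigma(g,A)$ has a periodic point. Being minimal, it is then finite.

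Thus every clopen set has a finite $g$-orbit, and $\Clopen(X)$ is an increasing union of finite $g$-invariant subalgebras. As $g\in G_K^*$, it permutes the atoms of each of them in a single cycle. So $g$ is an odometer, and $K$ consists of its unique invariant measure.
\end{proof}

\end{document}
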